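\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\hY}{\hat Y}
\newcommand{\hf}{\hat f}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{Uniform Borel Summability for\\ Higher Order Matrix and Tensor Interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct the free energy of multi-matrix models with any non-negative
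homogeneous single trace interaction of degree $2p$, and of a class of confining
tensor models of any degree, uniformly in the size $N$. The domain is a sector of
half-opening arbitrarily close to $(p+1)\pi/2$, and this angle is optimal. We obtain
uniform Borel--Le Roy summability and the $1/N$ expansion to all orders. For tensors
positivity alone is not enough: we give a positive melonic interaction whose
partition function has zeros tending to the origin in every sector around the
positive axis.
\end{abstract}

\noindent MSC: 81T08, 60B20\\
\noindent Key words: Constructive field theory, Loop vertex expansion, Matrix and tensor models.

\section{Introduction}

In \cite{R} Rivasseau extended the loop vertex expansion (LVE) of \cite{R07} to the
zero dimensional $(\bar\phi\phi)^p$ theory, and proved that it converges in a pacman
domain $|\lambda|<\eta$, $|\arg\lambda|<\pi-\epsilon$. He proposed to treat next
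matrix and tensor interactions of high order. The difficulty there is uniformity in
the size $N$, and Lionni and Rivasseau had conjectured uniform Borel summability for
positive interactions \cite{LR}. To our knowledge the present situation is as follows.

\begin{itemize}
\item For one matrix with a monomial interaction, the pacman domain is uniform in
$N$ \cite{KRS1,KRS2}. For $\Tr(XX^\dagger)^p$, Borel--Le Roy summability of the
cumulants is treated in \cite{R23}, in a domain with $|\arg\lambda|<(p-1)\pi/2$.

\item For quartic interactions the angle $3\pi/2$ is reached in \cite{BGKL} for
vectors, and in \cite{Saz} for one complex matrix, there with no restriction on
$|\lambda|$. See also \cite{BGM}.

\item For tensors, uniform Borel summability is known for quartic interactions
\cite{Gur,DGR}. At higher order the known domains shrink with $N$ \cite{LR}.

\item For several matrices with polynomial interactions, the large $N$ limit and its
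corrections are controlled at real coupling, under a convexity or trapping
hypothesis or with a cutoff \cite{GM,GM22,PS}.
\end{itemize}

In this paper we prove uniform analyticity and summability for \emph{any number of
matrices and any non-negative homogeneous interaction}, and for confining tensor
interactions of any order, in the sector $|\arg\lambda|<(p+1)\pi/2-\epsilon$
(Theorem \ref{main}). The angle cannot be increased (Proposition \ref{angle}). We also
show that for tensors the conjecture of \cite{LR}, with the scaling dictated by
perturbation theory, is false (Theorem \ref{counter}).

We start from the observation of \cite{KRS1} that the loop vertex representation is
a change of variables which makes the action Gaussian. At small fields we absorb the
Jacobian too. This uses Moser's flow \cite{Mos}, expanded as in L\"uscher's
trivializing maps \cite{Lus}; for real matrix models compare the transport maps of
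\cite{GS,JNP}. The main new step is to extend this map to a global integration
contour which rotates only the \emph{large directions} of the field. On that contour
one can take absolute values.

This contour replaces the forest formula, so for matrices and tensors we make no
claim about the tree series itself. For the scalar model of \cite{R}, the Appendix
shows that the tree series converges in the optimal sector. We do not treat
cumulants, large couplings, or non-melonic interactions of rank at least four.

\section{Models and Results}

Fix an integer $p\ge2$. The field $x$ belongs to a real Euclidean space $E$, with
scalar product $x\cdot y$ and Hilbert--Schmidt norm $|x|$. The coefficients of the
interaction $V$ do not depend on $N$.

\begin{itemize}
\item \emph{Matrix models.} Here $x=(X_1,\dots,X_d)$ consists of $N\times N$ matrices,
all Hermitian or all real symmetric. $V$ is a linear combination of traces
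$\Tr w(x)$ of words of length between $1$ and $2p$. We put
\[ M=N,\qquad \|x\|=\max_a\|X_a\|_{op},\qquad \cN(x)=\sum_a\Tr X_a^{2p}. \]
A complex matrix counts as two Hermitian ones, so the model of \cite{R} has $d=2$, $N=1$.

\item \emph{Tensor models.} Here $x=T\in(\CC^N)^{\otimes D}$ with $D\ge3$. $V$ is a
linear combination of connected invariants (bubbles) \cite{Gbook} of degree between
$2$ and $2p$ in $(T,\bar T)$. They are arbitrary if $D=3$ and melonic if $D\ge4$. Let
$T_c$ be $T$ seen as an $N\times N^{D-1}$ matrix with row index of color $c$, and let
$\rho_c=T_cT_c^\dagger$. We put
\[ M=N^{D-1},\qquad \|T\|=\max_c\|T_c\|_{op},\qquad \cN(T)=\sum_c\Tr\rho_c^p. \]
\end{itemize}

We extend $V$ and $x\cdot y$ as polynomials to the complexification $E_\CC$. The
partition function and the free energy are
\begin{equation}\label{Z}
Z(\lambda,N)=\Big(\frac M\pi\Big)^{\frac12\dim E}\int e^{-M(x\cdot x+\lambda V(x))}\,dx,
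\qquad F=\frac{\log Z}{MN}.
\end{equation}
Let $\sum_{j\ge1}a_j(N)\lambda^j$ be the formal perturbation series of $F$, and let
$V_{2p}$ be the part of $V$ of degree $2p$. We assume that one of the following holds
for all $N$, with a fixed $\gamma>0$.
\begin{itemize}
\item[(H1)] Matrix model with $V=V_{2p}\ge0$.
\item[(H2)] Matrix or tensor model with $V_{2p}\ge\gamma\cN$. The lower order terms are
arbitrary. We call such an interaction \emph{confining}.
\item[(H3)] Matrix model with $V$ real and $V\ge-\gamma(N+|x|^2)$.
\end{itemize}
Hypothesis (H1) allows flat directions and needs no convexity; an example is
$\Tr[X_1,X_2]^4$. Hypothesis (H2) covers $\sum_c\Tr\rho_c^p$, and the sum of all
sextic melonic bubbles with positive coefficients.

Under (H1) or (H2) we work on the Riemann surface of the logarithm, in
\begin{equation}
\Omega(\epsilon,\eta)=\Big\{0<|\lambda|<\eta,\ |\arg\lambda|<\frac{(p+1)\pi}2-\epsilon\Big\}.
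\end{equation}
The integral \eqref{Z} over $\zeta E$ converges when $|\arg\zeta|<\pi/4$ and
$|\arg\lambda+2p\arg\zeta|<\pi/2$. It is holomorphic in $(\lambda,\zeta)$ and does not
depend on $|\zeta|$, hence not on $\zeta$. It therefore continues $Z$ analytically.
We choose
\begin{equation}\label{zeta}
\zeta=1-i\tau,\qquad \tau=\tan\frac{\arg\lambda}{2p+2}.
\end{equation}
Then $|\tau|\le\tau_0(\epsilon)<1$ and $\re(\lambda\zeta^{2p})\ge c(\epsilon)|\lambda|>0$.
Under (H3), $\Omega(\epsilon,\eta)$ means instead the half-disk $|\lambda|<\eta$,
$\re\lambda>0$, and $\tau=\tau_0=0$.

\begin{theorem}\label{main}
Assume (H1), (H2) or (H3), and let $\epsilon>0$. There are $\eta,\kappa,c,C>0$ such
that for all $N\ge1$ and $\lambda\in\Omega(\epsilon,\eta)$ we have $Z(\lambda,N)\ne0$ and
\begin{equation}\label{trunc}
\Big|F-\sum_{j\le J}a_j(N)\lambda^j\Big|\le Ce^{-cJ},\qquad
J=\big\lfloor\kappa M|\lambda|^{-\frac1{p-1}}\big\rfloor .
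\end{equation}
Moreover there are functions $F_g$, analytic in the disk $|\lambda|<\eta$, such that
for all $m\ge1$
\begin{align}
\Big|F-\sum_{j<m}a_j(N)\lambda^j\Big|&\le C^m(m!)^{p-1}|\lambda|^m,\label{borel}\\
\Big|F-\sum_{0\le g<m}N^{-g}F_g(\lambda)\Big|&\le C^m\,m!\,N^{-m}.\label{topo}
\end{align}
\end{theorem}

In particular $F$ is analytic and bounded in $\Omega(\epsilon,\eta)$, uniformly in $N$.
The Nevanlinna--Sokal criterion of order $p-1$ \cite{Sok,LR} asks for analyticity and
\eqref{borel} in a domain $\re\lambda^{-1/(p-1)}>\mathrm{const}$, of half-opening
$(p-1)\pi/2$. Hence under (H1) or (H2), $F$ is the Borel--Le Roy sum of its
perturbation series, uniformly in $N$.

\begin{proposition}\label{angle}
Let $V=V_{2p}$ obey (H2), and fix $N$. For all $\epsilon,\eta>0$, $Z$ is unbounded in
the sector $0<|\lambda|<\eta$, $|\arg\lambda|<(p+1)\pi/2+\epsilon$.
\end{proposition}

\begin{proof}
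With $a=\lambda^{-1/p}$, scaling gives $Z=\mathrm{const}\cdot a^{\frac12\dim E}I(a)$, where
$I(a)=\int_Ee^{-M(a|x|^2+V(x))}dx$ is entire of order at most $p/(p-1)$. If $Z$ were
bounded, $I$ would tend to zero at infinity outside a sector of opening less than
$(p-1)\pi/p$. The Phragm\'en--Lindel\"of and Liouville theorems would give $I=0$,
which is absurd.
\end{proof}

\begin{theorem}\label{counter}
In rank $D=6$ there is a single melonic bubble of degree $20$, of the form
$V=\Tr KK^\dagger$, with the following property. For every $\epsilon>0$ and all large
$N$, $Z(\cdot,N)$ has a zero with $|\arg\lambda|<\epsilon$ and $|\lambda|\le CN^{-4/5}$.
\end{theorem}

\section{Properties of the Two Norms}

From now on $C,c$ are positive constants which depend only on the model and on
$\epsilon$. We extend $|\cdot|$ to $E_\CC$ as a Hermitian norm, and we put
$\|z\|=\sup_\theta\|\re(e^{i\theta}z)\|$. Multilinear maps are measured in $\|\cdot\|$,
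except that $|\cdot|_{op}$ is the operator norm on $(E_\CC,|\cdot|)$. Clearly
\begin{equation}\label{compare}
\|x\|\le|x|\le C\sqrt N\,\|x\| .
\end{equation}
Let $G\in E$ be Gaussian with density proportional to $e^{-\beta|x|^2/2}$. We use two
standard facts \cite{DS,Led}: the norm bound for Gaussian matrices,
\begin{equation}\label{mom}
(\EE\|G\|^m)^{1/m}\le C\sqrt{(M+m)/\beta}\qquad(m\ge1),
\end{equation}
and the concentration inequality
\begin{equation}\label{iso}
\PP(G\in\mathcal A)\ge\tfrac12\quad\Longrightarrow\quad
\PP(\operatorname{dist}(G,\mathcal A)\ge t)\le e^{-\beta t^2/2}.
\end{equation}
Distances are always taken in the norm $|\cdot|$.

\begin{lemma}\label{grad}
The map $\nabla V:E_\CC\to E_\CC$ and all its derivatives are bounded by $C$ on
$\|x\|\le2$. On that ball, for $m\ge2$,
\begin{equation}\label{hess}
|\nabla^mV(x)[H_1,\dots,H_m]|\le C\,|H_1|\,|H_2|\prod_{i\ge3}\|H_i\|.
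\end{equation}
\end{lemma}

\begin{proof}
For matrices $\nabla V$ is a sum of words, and the first claim is clear. For tensors,
delete a vertex $v$ from a bubble and put arbitrary tensors at the other vertices. It
suffices to bound the norm of the resulting tensor by the product of their norms.

A melonic bubble is built from the two-vertex bubble by dipole insertions, and $v$ can
be taken as one of the two initial vertices \cite{Gbook}. The result is then one
tensor, acted upon in each color $c$ by a product of matrices $T'_c\,O\,(T''_c)^\dagger$.
Here $O$ is, up to transposition, a tensor product of products of the same kind.
Acting on one color multiplies every $T_c$ on the left or on the right, so the bound
follows by induction.

For $D=3$ we argue as in \cite{MS}. Two edges at a vertex lie on a common bicolored
cycle, so the bubble has no cut vertex. Subdivide the edge of color $c$ at $v$ by a
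new vertex $v'$. This $2$-connected graph has an $st$-numbering \cite{LEC}: an order
starting at $v'$ and ending at $v$, in which every other vertex has an earlier and a
later neighbor. In this order, the matrix of color $c$ of the result is a product of
operators $T'_{c'}\otimes1$ or of their transposes, one per vertex. This gives the bound.

Finally, let $B$ be an operator on $E_\CC$ which is symmetric for $x\cdot y$. Its real
and imaginary parts are real symmetric, with spectral radius at most $\|B\|$. Hence
\begin{equation}\label{sym}
|B|_{op}\le2\|B\|.
\end{equation}
Taking $B=\nabla^mV(x)[\cdot,\cdot,H_3,\dots,H_m]$ proves \eqref{hess}.
\end{proof}

\section{Small Field Representation}

Rescale $x\to Rx$ with $R\ge1$. The weight in \eqref{Z} becomes $e^{-\beta A(x)}$, with
\begin{equation}
\beta=2MR^2,\qquad A(x)=\tfrac12x\cdot x+W(x),\qquad W(x)=\frac{\lambda V(Rx)}{2R^2}.
\end{equation}
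Put $\delta=|\lambda|R^{2p-2}$. The coefficients of $W$ are $O(\delta)$, so Lemma
\ref{grad} holds for $W$ with $C\delta$ in place of $C$. Until $\delta$ is fixed in
Section \ref{concl}, constants depend neither on $\delta$ nor on $R$. Let
\[ J=\lfloor\beta\rfloor,\qquad \ell=MN\sum_{j\le J}a_j(N)\lambda^j . \]
The next statement needs none of (H1)--(H3).

\begin{proposition}\label{small}
For $j\le J$ we have $|a_j\lambda^j|\le R^2(C\delta)^j$. If $\delta$ is small enough,
there is a holomorphic map $f$ from $\{\|y\|<2\}$ to $E_\CC$, with $\|f\|\le C\delta$
and $|\nabla f|_{op}\le C\delta$, such that
\begin{equation}\label{lvr}
e^{-\beta A(y+f(y))}\det(1+\nabla f(y))=e^{\ell-\frac\beta2y\cdot y+\varrho(y)},
\qquad|\varrho(y)|\le e^{-\beta}.
\end{equation}
\end{proposition}

\begin{proof}
Let $\xi=\nabla W$ and $\cL=x\cdot\nabla-\beta^{-1}\Delta$. The operator $\cL$ is
invertible on polynomials of Gaussian mean zero. Define polynomials by
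\[ u_0=W,\quad c_j=\EE u_j(G),\quad h_j=\cL^{-1}(u_j-c_j),\quad u_{j+1}=-\xi\cdot\nabla h_j . \]
With $h^t=\sum_{j<J}t^jh_j$ and $c(t)=\sum_{j<J}t^jc_j$, the sum telescopes:
\begin{equation}\label{homol}
(\cL+t\xi\cdot\nabla)h^t=W-c(t)-t^Ju_J .
\end{equation}
Integration by parts gives $\EE[e^{-t\beta W}(\cL+t\xi\cdot\nabla)h^t]=0$ as a formal
series in $t$. So $\partial_t\log\EE e^{-t\beta W}=-\beta c(t)$ modulo $t^J$, that is
\begin{equation}\label{ident}
MNa_j\lambda^j=-\beta c_{j-1}/j\quad(j\le J),\qquad \ell=-\beta\int_0^1c(t)\,dt .
\end{equation}

To bound these polynomials we introduce, for $q\ge1$, the norms
\[ [g]_q=\sup_{x\in E_\CC,\ \|x\|\le3,\ 0\le\sigma\le1}\big(\EE\|g(x+\sigma G)\|^q\big)^{1/q},
\qquad \tn g_q=\sum_{m\ge0}\frac{[\nabla^mg]_q}{m!}. \]
They control both Gaussian moments and pointwise values. By Jensen's inequality the
Mehler operator $P_tg(x)=\EE g(tx+\sqrt{1-t^2}\,G)$ is a contraction for $[\cdot]_q$.
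Since $P_t=t^{\cL}$ and $\nabla\cL=(\cL+1)\nabla$, we have
$\nabla^{m+1}h_j=\int_0^1t^mP_t\nabla^{m+1}u_j\,dt$. This gains a factor $1/(m+1)$, whence
\begin{equation}\label{gain}
\tn{\nabla h_j}_q+\tn{\nabla^2h_j}_q=\sum_{m\ge0}\frac{m+1}{m!}[\nabla^{m+1}h_j]_q\le\tn{\nabla u_j}_q .
\end{equation}
As $M,J\le\beta$, \eqref{mom} gives $\tn\xi_J+\tn{\nabla\xi}_J\le C\delta$. Now
$\nabla u_{j+1}=-(\nabla\xi)\nabla h_j-(\nabla^2h_j)\xi$. The Leibniz rule, H\"older's
inequality and \eqref{gain} give by induction
\begin{equation}\label{ind}
\tn{\nabla h_j}_{J/(j+1)}+\tn{\nabla^2h_j}_{J/(j+1)}\le\tn{\nabla u_j}_{J/(j+1)}\le(C\delta)^{j+1}
\end{equation}
for $0\le j<J$. Use \eqref{compare}, and $W(x)=\int_0^1\xi(tx)\cdot x\,dt$ when $j=0$.
We get $|c_j|\le N(C\delta)^{j+1}$ for $j<J$, and $|u_J|\le N(C\delta)^{J+1}$ on
$\|x\|\le3$. With \eqref{ident} this proves the first claim.

For small $\delta$, \eqref{ind} and \eqref{sym} give $\|\nabla h^t\|\le C\delta$ and
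$|\nabla^2h^t|_{op}\le C\delta$ for $\|x\|\le3$ and $0\le t\le1$. If $\|y\|<2$, the
solution of $\dot x_t=-\nabla h^t(x_t)$, $x_0=y$, therefore stays in that ball up to
time $1$. Put $f(y)=x_1-y$. Then $\|f\|\le C\delta$, and $|\nabla f|_{op}\le C\delta$ by
Gronwall's lemma. Liouville's formula and \eqref{homol} give
\[ \frac d{dt}\Big[\tfrac12x_t\cdot x_t+tW(x_t)-\beta^{-1}\log\det\nabla_yx_t\Big]=c(t)+t^Ju_J(x_t). \]
Integrating, we obtain \eqref{lvr} with
$|\varrho|\le\beta N(C\delta)^{J+1}\le\beta^2(C\delta)^\beta\le e^{-\beta}$.
\end{proof}

Taking $R^2=1+j/M$ in the first claim gives, for all $j$ and $N$,
\begin{equation}\label{coef}
|a_j(N)|\le C_1^j\,(1+j/M)^{(p-1)j}
\end{equation}
with a constant $C_1$.

\section{The Large Field Contour}

Let $\lambda\in\Omega(\epsilon,\eta)$, let $\delta$ be small, and assume $R^2\ge1/\delta$.
Then $M\le\delta\beta$, and $r=2\EE\|G\|$ obeys $r\le C\sqrt\delta\le1/2$. Let $\cB$ be
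the closed unit ball of $\|\cdot\|$ in $E$. For $Y\in E$ let $\hY$ be the nearest point
of $\cB$, and put
\[ S=Y-\hY,\qquad \hf=f(\hY),\qquad s=\operatorname{dist}(Y,r\cB). \]
By Markov's inequality, \eqref{iso} applies to $s$. The point of the next statement is
that all losses are proportional to $s^2$, with no term of the order of $\dim E$.

\begin{proposition}\label{large}
There is a locally Lipschitz map $\Phi:E\to E_\CC$, equal to $Y+f(Y)$ on $\cB$, such that
\begin{equation}\label{contour}
Z=\Big(\frac\beta{2\pi}\Big)^{\frac12\dim E}\int_Ee^{-\beta A(\Phi(Y))}\det\nabla\Phi(Y)\,dY
\end{equation}
and, almost everywhere,
\begin{align}
\re\big[\Phi\cdot\Phi-(\hY+\hf)\cdot(\hY+\hf)\big]&\ge|Y|^2-|\hY|^2-(\tau^2+C\sqrt\delta)s^2,\label{quad}\\
\re\big[W(\Phi)-W(\hY+\hf)\big]&\ge-C\delta s^2,\label{pot}\\
|\det\nabla\Phi|&\le e^{CMs^2}\,|\det(1+\nabla f(\hY))|.\label{jac}
\end{align}
\end{proposition}

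The proof occupies the rest of this section. Let $k$ be the total number of singular
values equal to $1$ of the matrices $\hY_a$ (for tensors, of the matrices $\hY_c$).

\begin{lemma}\label{proj}
We have $|S|\le s$, $k\le Cs^2$, and $|S\cdot H|\le Cs^2\|H\|$ for all $H\in E_\CC$. The
map $Y\mapsto\hY$ is $1$-Lipschitz, and $1-\nabla\hY$ has rank at most $CMk$ wherever
it exists.
\end{lemma}

\begin{proof}
The projection on the convex set $\cB$ is $1$-Lipschitz. It is characterized by
\begin{equation}\label{var}
S\cdot(\hY-Y')\ge0\quad\text{for all }Y'\in\cB .
\end{equation}
Let $Y_0$ be the point of $r\cB$ nearest to $Y$. Then
$s^2=|S|^2+2S\cdot(\hY-Y_0)+|\hY-Y_0|^2$, and the three terms are non-negative. In
particular $|S|\le s$. If one matrix of $\hY$ has $k'$ unit singular values, projecting
on its singular vectors gives $(1-r)\sqrt{k'}\le|\hY-Y_0|\le s$. For real $H$ with
$\|H\|\le1/2$, the choice $Y'=Y_0\pm H$ gives $|S\cdot H|\le S\cdot(\hY-Y_0)\le s^2/2$.

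Consider the $H\in E$ whose matrices vanish, from the left and from the right, on the
corresponding unit singular vectors of $\hY$. They form a subspace of codimension at
most $CMk$. For such $H$ and small $|t|$ we have $\hY+tH\in\cB$, so $S\cdot H=0$ by
\eqref{var}. By \eqref{var} again, $\hY+tH$ is the projection of $Y+tH$. Thus
$(\nabla\hY)H=H$.
\end{proof}

\subsection{Matrices}

For $d$-tuples $X$ of any size $n$, each of our hypotheses implies
\begin{equation}\label{stab}
\re W(\zeta X)\ge-C\delta\,(n+|X|^2).
\end{equation}
This is immediate for (H1) and (H3). For (H2), the H\"older and Young inequalities
bound the lower order terms by a small multiple of $\cN$ plus $Cn$.

For each word $w$ of length at most $2p$ let $U_w=w(Y)-w(\hY)$. Each $S_a$ has rank at
most $k$, so $U_w$ has rank at most $Ck$. We define
\begin{equation}
Q=\Big(1+\sum_wU_wU_w^\dagger\Big)^{-1},\qquad \Phi(Y)=\zeta Y+Q\,(i\tau Y+\hf)\,Q,
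\end{equation}
where $Q$ multiplies each of the $d$ components. On $\cB$ we have $Q=1$, hence
$\Phi=Y+f(Y)$.

Write $X\approx X'$ if the two matrices have operator norm at most $C$ and $X-X'$ has
rank at most $Ck$. This relation is stable under sums and products, and it implies
$|\Tr X-\Tr X'|\le Ck$. Let $P=Q^{1/2}$. We have $P\approx1$ and $\|PU_w\|_{op}\le1$. Hence
\begin{equation}\label{approx}
Pw(Y)P\approx w(\hY),\qquad \Psi:=P(i\tau Y+\hf)P\approx i\tau\hY+\hf .
\end{equation}

\medskip\noindent\emph{The quadratic term.}
We have $\Phi=Y-i\tau B+Q\hf Q$, with $B=Y-QYQ\in E$. By \eqref{approx},
$Q(Y-i\tau B)Q\approx\hY$. Since $\|\hf\|\le C\delta$, it follows that
\[ \re\Phi\cdot\Phi=|Y|^2-\tau^2|B|^2+\re\big(2\hY\cdot\hf+\hf\cdot\hf\big)+O(\delta k). \]
In an eigenbasis of $Q$, the map $X\mapsto X-QXQ$ multiplies the entries by numbers in
$[0,1]$. So it is a contraction for $|\cdot|$. It sends $Y_0$ to matrices of norm at
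most $2r$ and rank at most $Ck$. Therefore $|B|\le s+Cr\sqrt k\le(1+C\sqrt\delta)s$,
which proves \eqref{quad}.

\medskip\noindent\emph{The interaction.}
Insert $\Phi=\zeta Y+P\Psi P$ in $\Tr w(\Phi)-\Tr w(\zeta Y)$ and expand. By cyclicity,
every term is the trace of a product of factors $\Psi_a$ and $Pw'(\zeta Y)P$, where
the word $w'$ may be empty. Replacing the factors according to \eqref{approx} and
summing again gives
\begin{equation}\label{swap}
W(\Phi)-W(\zeta Y)=W(\hY+\hf)-W(\zeta\hY)+O(\delta k).
\end{equation}
Let $\Pi$ be the orthogonal projector on the sum of the ranges of the matrices
$w(\hY)S_a$, for words of length between $0$ and $2p$. Its rank $n$ is at most $Ck$.
We have $\Pi Y\Pi=\Pi\hY\Pi+S$ and $w(\Pi\hY\Pi)S_a=w(\hY)S_a$. Expanding in powers of
$S$ and using cyclicity,
\[ W(\zeta Y)-W(\zeta\hY)=W(\zeta\,\Pi Y\Pi)-W(\zeta\,\Pi\hY\Pi). \]
The last term is $O(\delta k)$. To the other we apply \eqref{stab} in size $n$, with
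$|\Pi Y\Pi|\le|S|+C\sqrt k\le Cs$. Together with \eqref{swap} this proves \eqref{pot}.

\medskip\noindent\emph{The Jacobian.}
Denote by a dot the derivative in a direction $H\in E$, and put $\Xi=i\tau Y+\hf$. Then
\begin{align*}
\dot\Phi&=\zeta H+Q\big(i\tau H+\nabla f(\hY)(\nabla\hY)H\big)Q+\dot Q\,\Xi\,Q+Q\,\Xi\,\dot Q,\\
\dot Q&=-Q\sum_w\big(\dot U_wU_w^\dagger+U_w\dot U_w^\dagger\big)Q .
\end{align*}
The maps $H\mapsto H-QHQ$, $H\mapsto\dot Q$ and $1-\nabla\hY$ have rank at most $CNk$,
and $\zeta+i\tau=1$. So $\cE=\nabla\Phi-1-\nabla f(\hY)$ has rank at most $CNs^2$.

The same formulas write $\cE$ as a sum of at most $C$ products. In each product, at
most $4p$ factors are left or right multiplications by some $Y_a$. The other factors
are at most $C$ in number and have Euclidean operator norm at most $C$. For $t\ge1$
the $Y_a$ have at most $4s^2/t^2$ eigenvalues of modulus larger than $t$. Delete
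these eigenvalues in the multiplication operators. This changes $\cE$ by an operator
of rank at most $CNs^2/t^2$, and leaves an operator of norm at most $Ct^{4p}$. Hence the
number $\nu(v)$ of singular values $\sigma_i$ of $\cE$ above $v$ obeys
$\nu(v)\le CNs^2(1+v)^{-1/(2p)}$. Since $|(1+\nabla f)^{-1}|_{op}\le2$, Weyl's
inequality gives
\[ \log\frac{|\det\nabla\Phi|}{|\det(1+\nabla f(\hY))|}\le\sum_i\log(1+2\sigma_i)
=\int_0^\infty\frac{2\nu(v)\,dv}{1+2v}\le CNs^2 . \]
This is \eqref{jac}.

\medskip\noindent\emph{The deformation.}
Fix $N$ and $\lambda$, and consider $\Phi_t=\zeta Y+tP\Psi P$ for $0\le t\le1$. The
shift $P\Psi P$ is bounded in $Y$. So is $W(\Phi_t)-W(\zeta Y)$, by the expansion which
led to \eqref{swap}. By \eqref{stab} and $|\tau|\le\tau_0<1$, the function
$e^{-\beta A(\Phi_t(Y))}$ has Gaussian decay when $\delta$ is small, uniformly in $t$.
The derivatives of $\Phi_t$ grow at most polynomially. The holomorphic top form
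$e^{-\beta A}dx$ is closed, so Stokes' theorem for this locally Lipschitz homotopy
gives \eqref{contour}.

\subsection{Tensors}

Here (H2) and \eqref{zeta} give $\re W_{2p}(\zeta T)\ge c\delta\,\cN(T)$. This allows the
simpler choice
\begin{equation}
\Phi(Y)=\hY+\hf+\zeta S=Y-i\tau S+\hf .
\end{equation}
(The factor $\zeta$ acts in $E_\CC$, so it multiplies both $T$ and $\bar T$.) At fixed
$N$ the shift $\Phi-\zeta Y$ is bounded and $\cN(Y)\ge c_N|Y|^{2p}$. The linear homotopy
then gives \eqref{contour} as before.

By Lemma \ref{proj}, the left side of \eqref{quad} is
\[ |Y|^2-|\hY|^2-\tau^2|S|^2+2\re(\zeta S\cdot\hf)\ge|Y|^2-|\hY|^2-(\tau^2+C\delta)s^2 . \]
By the same lemma, $\nabla\Phi-1-\nabla f(\hY)=(\zeta-1-\nabla f(\hY))(1-\nabla\hY)$ has
Euclidean norm at most $C$ and rank at most $CMs^2$. This gives \eqref{jac}.

For \eqref{pot} we expand $W(X+\zeta S)$ around $X=\hY+\hf$. The term of order one is
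$O(\delta s^2)$ by Lemma \ref{proj}. The term of order $2p$ has real part at least
$c\delta\cN(S)$. For the others, let $\Pi_j$ be the tensor product over the colors of
the spectral projectors of $\rho_c(S)$ on $[0,4^j]$. Write $S=\sum_{j\ge0}S_j$, with
$S_0=\Pi_0S$ and $S_j=(\Pi_j-\Pi_{j-1})S$. Then $\|S_j\|\le2^{j+1}$, $|S_0|\le s$, and
\[ |S_j|^2\le\sum_c\Tr\big[\rho_c(S)\,\mathbf 1_{\rho_c(S)>4^{j-1}}\big]\qquad(j\ge1). \]
We apply \eqref{hess} with the Euclidean norms on the two highest scales. For
$2\le m\le2p-1$ this gives
\begin{align*}
|\nabla^mW(X)[S,\dots,S]|&\le C\delta\sum_{i\ge j}2^{(2p-3)j}|S_i|\,|S_j|
\le C\delta\sum_j2^{(2p-3)j}|S_j|^2\\
&\le C\delta\Big(s^2+\sum_c\Tr\rho_c(S)^{p-\frac12}\Big).
\end{align*}
The second step is Young's convolution inequality for the sequence
$2^{(2p-3)j/2}|S_j|$, and uses $2p-3>0$. Finally $cx^p-Cx^{p-1/2}\ge-C'x$ for $x\ge0$,
and $\Tr\rho_c(S)\le s^2$. This proves \eqref{pot}, and Proposition \ref{large}. \qed

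\section{Proof of Theorem \ref{main}}\label{concl}

Write \eqref{contour} as $Z=e^\ell\,\EE\,\omega(G)$, with
$\omega(Y)=e^{-\ell+\beta|Y|^2/2-\beta A(\Phi(Y))}\det\nabla\Phi(Y)$. On $\cB$,
\eqref{lvr} gives $|\omega-1|\le2e^{-\beta}$. Outside $\cB$ we have $s\ge1/2$. There we
combine \eqref{quad}--\eqref{jac} with \eqref{lvr} at the point $\hY$, and use
$M\le\delta\beta$:
\[ |\omega(Y)|\le2\exp\big[(\tau_0^2+C\sqrt\delta)\beta s^2/2\big]. \]
We now fix $\delta$ small enough for all the arguments of this proof, in particular so
that $\alpha:=\tau_0^2+C\sqrt\delta<1$. We define $R$ by $|\lambda|R^{2p-2}=\delta$. Then
$J$ has the value \eqref{trunc} with $\kappa=2\delta^{1/(p-1)}$, and $R^2\ge1/\delta$ if
$\eta$ is small. By \eqref{iso},
\[ \EE\big[e^{\alpha\beta s^2/2}\,\mathbf 1_{s\ge1/2}\big]\le\frac{e^{-(1-\alpha)\beta/8}}{1-\alpha},
\qquad\text{hence}\qquad |Ze^{-\ell}-1|\le Ce^{-c\beta}. \]
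For small $\eta$, $\beta$ is large for every $N$, so $Z\ne0$. With the principal
branch, $\ell+\log(Ze^{-\ell})$ is a logarithm of $Z$. Where $J$ jumps, $\ell$ jumps by at
most $\beta N(C\delta)^J$, which is small. Since a logarithm of $Z$ can only jump by
multiples of $2\pi i$, this one is continuous, hence analytic. It defines $F$, which
tends to $0$ with $\lambda$ by \eqref{borel}. This proves \eqref{trunc}.

Let $t_j=(C_1|\lambda|)^j(1+j/M)^{(p-1)j}$, which bounds $|a_j\lambda^j|$ by
\eqref{coef}. For $j<J$,
\[ t_{j+1}/t_j\le C|\lambda|(1+J/M)^{p-1}\le C\delta\le\tfrac12 . \]
From here on constants may depend on $\delta$. If $m\le J$, the left side of
\eqref{borel} is at most $2t_m+Ce^{-cJ}$. If $m>J$, it is at most
$\sum_{j<m}x^j+Ce^{-cJ}$, with $x=C_1|\lambda|(1+m)^{p-1}$. In this case
$x\ge C_1\kappa^{p-1}$, so the sum is at most $(Cx)^m$. In both cases
$t_m\le x^m\le C^m(m!)^{p-1}|\lambda|^m$. The term $e^{-cJ}$ obeys the same bound,
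because $e^{-y}\le n!\,y^{-n}$ with $n=(p-1)m$. This proves \eqref{borel}.

By Wick's theorem, $a_j(N)=\sum_ga_{j,g}N^{-g}$ is a Laurent polynomial. Replace every
coefficient of $V$ by minus its modulus. All connected graphs then have non-negative
weights, so the new coefficients dominate $|a_{j,g}|$. The bound \eqref{coef} still
applies, since it needs no stability. Letting $N\to\infty$ shows that only $g\ge0$
occurs, and taking $N=j$ gives
\[ \sum_{g\ge0}|a_{j,g}|\,j^{-g}\le C^j . \]
So the series $F_g=\sum_ja_{j,g}\lambda^j$ converge in a common disk. Also
$\sum_g|a_{j,g}|N^{-g}\le C^j(j/N)^m$, where the sum runs over $g\ge m$ if $j\le N$ and
over $g<m$ if $j>N$. Since $J\ge N$, we have
$|F-\sum_{j\le N}a_j\lambda^j|\le t_N+Ce^{-cJ}\le Ce^{-cN}$. For small $\eta$ the left
side of \eqref{topo} is therefore at most
\[ Ce^{-cN}+N^{-m}\sum_jj^m(C\eta)^j\le C^m\,m!\,N^{-m}. \]
This completes the proof. \qed

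\section{A Positive Bubble without Uniform Analyticity}

We prove Theorem \ref{counter}. Let $D=6$, so that $M=N^5$. We regard $TT^\dagger$ as
an operator on $(\CC^N)^{\otimes6}$, and we label partial traces by the colors traced
out. Define
\begin{equation}
A_c=\Tr_{23456}(\rho_c\,TT^\dagger)\ \ (c=2,3),\qquad
K=\Tr_{12345}(A_2A_3\,TT^\dagger),\qquad V=\Tr KK^\dagger .
\end{equation}
Here $\rho_c$ acts on color $c$, and the positive matrices $A_c$ act on color $1$. The
bubble $V$ is connected, melonic and of degree $20$. Cutting two edges of color $6$
splits it into two conjugate halves, so it is positive in the sense of \cite{LR}. Put
$I=\Tr K=\Tr(A_2A_3\rho_1)$, so that $V\ge|I|^2/N$. We shall see that a perturbation
of bounded rank can cancel $I$ at a low Gaussian cost.

\begin{lemma}
There is a tensor $\sigma$, of fixed size, with $I(\sigma)=-1$.
\end{lemma}

\begin{proof}
Let $P_1,P_2,P_3$ project on three unit vectors of $\mathbb R^2$ at angles $2\pi/3$. Let
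$b_1,b_2,b_3$ be mutually orthogonal projectors, each divided by its rank, and let
$b'_1,b'_2,b'_3$ be another such family. Put $(\alpha_1,\alpha_2,\alpha_3)=(8,1,1)$.
Every positive operator is the partial trace of one of rank one. So we can choose
$\sigma$ with $\Tr_{456}\sigma\sigma^\dagger=\sum_j\alpha_jP_j\otimes b_j\otimes b'_j$. Then
\[ \rho_1=\sum_j\alpha_jP_j,\qquad A_2=\sum_j\frac{\alpha_j^2P_j}{\operatorname{rank}b_j},\qquad
A_3=\sum_j\frac{\alpha_j^2P_j}{\operatorname{rank}b'_j}. \]
Take $b_2$ and $b'_3$ of rank one, and the other ranks large. Then $I(\sigma)$ is real
and close to $\Tr P_2P_3(8P_1+P_2+P_3)=-1+\frac14+\frac14<0$. It remains to rescale $\sigma$.
\end{proof}

Let $\PP$ be the Gaussian measure with density proportional to $e^{-M|T|^2}$, and let
\[ \cG=\{T:\|\rho_c-1\|_{op}\le1/N\text{ for all }c\}. \]
As $\EE\Tr(\rho_c-1)^2=N^{-3}$, we have $\PP(\cG)\to1$. On $\cG$, positivity of the
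partial trace gives $A_c=1+O(1/N)$, hence $I=N+O(1)$.

Let $B$ be any melonic bubble of degree $10$. Let $T_0\in\cG$ and $|S|\le CN^{1/10}$. In
the expansion of $B(T_0+S)$, Lemma \ref{grad} and \eqref{compare} bound the linear term
by $C\sqrt N|S|$, and the term of order $m\ge2$ by $C|S|^m$. Thus
\begin{equation}\label{split}
B(T_0+S)=B(T_0)+B(S)+O(N^{9/10}).
\end{equation}
Moreover $B(T_0)=O(N)$, and $|B(S)|\le|S|^{10}$ by the Cauchy--Schwarz inequality. Put
\[ \lambda=\mu N^{-4/5},\qquad \Lambda=MN^{1/5},\qquad u_N(\mu)=-\Lambda^{-1}\log|Z(\lambda,N)|, \]
so that $Z=\EE\,e^{-\mu\Lambda V/N}$.

\begin{lemma}\label{rates}
For $0<\mu\le1/4$ we have $\liminf u_N(\mu)\ge\mu$. For all $\mu>0$ we have
$\limsup u_N(\mu)\le\min(\mu,|\sigma|^2)$.
\end{lemma}

\begin{proof}
Let $y=N^{-1/10}\operatorname{dist}(T,\cG)$. If $y\le1$, \eqref{split} applied to $I$ gives
\[ V/N\ge(1-y^{10})^2-o(1)\ge1-2y^2-o(1), \]
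uniformly in $T$. If $y>1$ the final bound is trivial. By \eqref{iso},
$\EE e^{2\mu\Lambda y^2}\le2$ for $\mu\le1/4$. This proves the first claim.

For the second, let $\bar V(T)$ be the Haar average of $V(UT)$ over the unitaries
$U\in U(N^3)$ acting on the colors $4,5,6$ together. They preserve $\PP$, so Jensen's
inequality gives $Z\ge\EE e^{-\mu\Lambda\bar V/N}$. They also preserve $A_2$ and $A_3$,
so they act by conjugation on $L=\Tr_{123}(A_3TT^\dagger A_2)$. We have $K=\Tr_{45}L$.
Thus $V$ is $N^2$ times the squared norm of the projection of $L$ on the operators
acting on color $6$ only. Conjugation is irreducible on traceless matrices. With $L_0$
the traceless part of $L$, Schur's lemma gives
\[ \bar V=\frac{|I|^2}N+N^2\,\frac{N^2-1}{N^6-1}\,|L_0|^2\le\frac{|I|^2}N+\frac{|A_2T|^2\,|A_3T|^2}{N^2}. \]
We bounded $|L_0|$ by the trace norm of $L$, which is at most $|A_2T|\,|A_3T|$.

Take $S=0$ or $S=N^{1/10}\sigma$. Each $|A_cT|^2$ is a melonic bubble of degree $10$, so
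it is $O(N)$ on $\cG+S$ by \eqref{split}. Applying \eqref{split} to $I$, we find on
$\cG+S$ that $\bar V/N=1+o(1)$ in the first case and $\bar V/N=o(1)$ in the second.
Since $\cG=-\cG$, we have $\PP(\cG+S)\ge e^{-M|S|^2}\PP(\cG)$. The two cases give the
bounds $\mu$ and $|\sigma|^2$.
\end{proof}

We may assume $\epsilon<\pi/2$. Suppose that for infinitely many $N$, $Z$ has no zero
in the sector $|\arg\mu|<\epsilon$, $0<|\mu|<|\sigma|^2+1$. There $|Z|\le1$, so $u_N$ is
harmonic and non-negative. By Lemma \ref{rates} and Harnack's theorem, a subsequence
converges to a harmonic function $u$ with $u(\mu)=\mu$ on $(0,1/4]$. Since $u$ is real
analytic, $u(\mu)=\mu$ on the whole interval $(0,|\sigma|^2+1)$. This contradicts
$u\le|\sigma|^2$ on that interval, and proves Theorem \ref{counter}. \qed

\section{Appendix: The Tree Series of the Scalar Theory}

In \cite[Section 5]{R}, $\log Z$ for the $(\bar\phi\phi)^p$ theory is written as
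$\sum_n\frac1{n!}\sum_\cT\mathcal A_\cT(\lambda)$, a sum over oriented trees on $n$
labeled vertices. The amplitude $\mathcal A_\cT$ integrates
\[ g_\cT(\lambda,\phi)=\partial_\cT\prod_{i=1}^nS_p\big(-\lambda(\bar\phi_i\phi_i)^{p-1}\big) \]
over $w\in[0,1]^{n-1}$ and over the Gaussian measure of covariance $X^\cT(w)$. Here
$S_p$ is the loop vertex action, and $\partial_\cT$ has one $\phi$ derivative and one
$\bar\phi$ derivative per edge. The proof of \cite[Theorem 5.1]{R} shows that for
$n\ge2$, $|\arg\lambda|<\pi-\epsilon'$ and all $\phi$,
\begin{equation}\label{rbound}
|g_\cT(\lambda,\phi)|\le\prod_i(d_i-1)!\,\big(C(\epsilon')\,|\lambda|^{\frac1{2p-2}}\big)^{d_i},
\end{equation}
where the $d_i$ are the degrees of $\cT$.

\begin{proposition}
For every $\epsilon>0$ there is $\eta>0$ such that the amplitudes continue analytically
to $\Omega(\epsilon,\eta)$, where the tree series converges absolutely to $\log Z$.
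\end{proposition}

\begin{proof}
We rotate the Gaussian measure, as is done in the quartic case in \cite{BGKL}. For
$a>0$, scaling gives
\[ \mathcal A_\cT(\lambda)=a\int dw\int_{\CC^n}\frac{d^{2n}z}{\pi^n}\,e^{-a|z|^2}\,
g_\cT\big(\lambda a^{p-1},X^\cT(w)^{1/2}z\big). \]
The right side is holomorphic for $\re a>0$ and $|\arg(\lambda a^{p-1})|<\pi$. It does
not depend on $|a|$, hence not on $a$. Choose $a=e^{-i\arg\lambda/(p+1)}$. Then
$\re a\ge c$ and $|\arg(\lambda a^{p-1})|<\pi-2\epsilon/(p+1)$. So $|\mathcal A_\cT|$ is
at most $c^{-n}$ times the right side of \eqref{rbound}. By Cayley's formula, the terms
of order $n\ge2$ contribute at most $C^n|\lambda|^{(n-1)/(p-1)}$. The term $n=1$ is
finite because $S_p$ grows logarithmically \cite[Theorem 3.1]{R}. For small $\eta$ the
sum converges, and it equals $\log Z$ by analytic continuation.
\end{proof}

\begin{thebibliography}{99}

\bibitem{R} V. Rivasseau, \emph{Loop vertex expansion for higher order interactions}, arXiv:1702.07602.
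\bibitem{R07} V. Rivasseau, \emph{Constructive matrix theory}, JHEP 09 (2007) 008.
\bibitem{LR} L. Lionni, V. Rivasseau, \emph{Intermediate field representation for positive matrix and tensor interactions}, arXiv:1609.05018.
\bibitem{KRS1} T. Krajewski, V. Rivasseau, V. Sazonov, \emph{Constructive matrix theory for higher order interaction}, arXiv:1712.05670.
\bibitem{KRS2} T. Krajewski, V. Rivasseau, V. Sazonov, \emph{Constructive matrix theory for higher order interaction II: Hermitian and real symmetric cases}, arXiv:1910.13261.
\bibitem{R23} V. Rivasseau, \emph{Loop vertex representation for cumulants, Part I}, arXiv:2305.08399.
\bibitem{BGKL} D. Benedetti, R. Gurau, H. Keppler, D. Lettera, \emph{The small-$N$ series in the zero-dimensional $O(N)$ model: constructive expansions and transseries}, arXiv:2210.14776.
\bibitem{Saz} V. Sazonov, \emph{Variational loop vertex expansion}, arXiv:2312.00712.
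\bibitem{BGM} P. Bleher, R. Gharakhloo, K. McLaughlin, \emph{Phase diagram and topological expansion in the complex quartic random matrix model}, arXiv:2112.09412.
\bibitem{Gur} R. Gurau, \emph{The $1/N$ expansion of tensor models beyond perturbation theory}, arXiv:1304.2666.
\bibitem{DGR} T. Delepouve, R. Gurau, V. Rivasseau, \emph{Universality and Borel summability of arbitrary quartic tensor models}, arXiv:1403.0170.
\bibitem{GM} A. Guionnet, \'E. Maurel-Segala, \emph{Combinatorial aspects of matrix models}, ALEA 1 (2006).
\bibitem{GM22} A. Guionnet, \'E. Maurel-Segala, \emph{Matrix models at low temperature}, arXiv:2210.05239.
\bibitem{PS} F. Parraud, K. Schnelli, \emph{The free energy of matrix models}, arXiv:2310.12948.
\bibitem{Mos} J. Moser, \emph{On the volume elements on a manifold}, Trans. Amer. Math. Soc. 120 (1965).
\bibitem{Lus} M. L\"uscher, \emph{Trivializing maps, the Wilson flow and the HMC algorithm}, Commun. Math. Phys. 293 (2010).
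\bibitem{GS} A. Guionnet, D. Shlyakhtenko, \emph{Free monotone transport}, Invent. Math. 197 (2014).
\bibitem{JNP} D. Jekel, E. Nikitopoulos, F. Parraud, \emph{Asymptotic expansion for transport maps between laws of multimatrix models}, arXiv:2604.03213.
\bibitem{Gbook} R. Gurau, \emph{Random Tensors}, Oxford University Press, 2017.
\bibitem{Sok} A. Sokal, \emph{An improvement of Watson's theorem on Borel summability}, J. Math. Phys. 21 (1980).
\bibitem{DS} K. Davidson, S. Szarek, \emph{Local operator theory, random matrices and Banach spaces}, in Handbook of the Geometry of Banach Spaces I, 2001.
\bibitem{Led} M. Ledoux, \emph{The Concentration of Measure Phenomenon}, AMS, 2001.
\bibitem{MS} J. Mingo, R. Speicher, \emph{Sharp bounds for sums associated to graphs of matrices}, J. Funct. Anal. 262 (2012).
\bibitem{LEC} A. Lempel, S. Even, I. Cederbaum, \emph{An algorithm for planarity testing of graphs}, in Theory of Graphs, Gordon and Breach, 1967.

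\end{thebibliography}

\end{document}
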